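\documentclass{amsart}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\acvf}{ACVF}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\renewcommand{\O}{\mathcal O}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Aa}{\mathbb A}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
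\newcommand{\bk}{\mathbf k}

\begin{document}

\title{Equivariant Tame Topology in Non-Archimedean Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an algebraic group $G$ act on a quasi-projective variety $V$ over a complete non-Archimedean field $k$ of any characteristic. For $H$ a stably dominated definable subgroup of $G$, such as $\GL_n(\O)$, we show that the Berkovich space $V^{\an}$ admits an $H(k)$-equivariant strong deformation retraction onto a finite simplicial complex. The same holds for its locally closed $H$-stable definable subsets.

For $k$ algebraically closed and $V$ normal, we extend this to every compact definable group, in particular to all actions of abelian varieties, and we obtain equivariant skeleta for all proper actions of semiabelian varieties.

Finally, we construct a smooth projective fivefold with an action of $\Gm$ which admits no equivariant deformation retraction onto a skeleton.
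\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{HL}, Hrushovski and Loeser proved that algebraic varieties over a complete non-Archimedean field $k$ have tame topology. Let $V$ be quasi-projective, and let $X\subseteq V^{\an}$ be definable in the theory $\acvf$ of algebraically closed valued fields. Then $X$ admits a strong deformation retraction onto a finite simplicial complex. If a finite group acts, the retraction may be chosen equivariant.

Over the real numbers, the natural scope of equivariant tameness is the class of compact Lie groups: a compact manifold with a smooth action of such a group is a finite equivariant cell complex \cite{Ill}. The non-Archimedean counterparts are the definable subgroups of algebraic groups whose Berkovich space is compact, for example $\GL_n(\O)$, affinoid tori and abelian varieties.

For such groups, equivariant retractions have been constructed in special situations. Berkovich treated tori and abelian varieties by averaging a point over a growing family of analytic subgroups \cite[Chapter~6]{Ber}. The same idea gives retractions of toric and spherical varieties (see \cite{Col}). Hils, Hrushovski and Simon \cite{HHS} developed it in the definable category. They contract a connected stably dominated group $N$ equivariantly onto its generic type $p_N$, provided $N$ is commutative or the residue characteristic is $0$. They deduce an equivariant retraction of any semiabelian variety onto a piecewise linear group.

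In all these cases there is a dense orbit, and averaging alone reaches the skeleton. For a general action, averaging only leads to the set
\[X^N=\{x\in X\mid p_N*x=x\}\]
of invariant points, which is usually far from finite. Already for $\O$ acting on $\PP^1$ by translations, it is an infinitely branching tree. One cannot finish by applying \cite{HL}, because $X^N$ is the Berkovich space of the imaginary set $X/N$, which need not embed definably in a variety. Nor can one average a retraction of $X$, since the resulting homotopy need not fix its image. Our first theorem overcomes this difficulty for all actions.

\begin{theoremA}[Theorem~\ref{T:stdom}]
Let an algebraic group $G$ act on a quasi-projective variety $V$ over $k$. Let $H$ be a stably dominated definable subgroup of $G$, and let $X\subseteq V^{\an}$ be a locally closed $H$-stable definable subset. Then $X$ admits an $H(k)$-equivariant strong deformation retraction onto a skeleton.\footnote{See Subsection~\ref{Sub:conv} for the meaning of this term.} The skeleton is a finite simplicial complex, on which $H(k)$ acts simplicially through the finite group $H/H^0$.
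\end{theoremA}

There is no assumption on the characteristic, on the singularities of $V$ or on the stabilizers, and $H$ need not be commutative or connected. The theorem applies to every compact definable subgroup of a linear group (Lemma~\ref{L:compact}). Applied to $\GL_n(\O)$ acting on $\Aa^m\times\GL_n$, it also extends the tameness theorem of \cite{HL} to the Berkovich spaces of locally closed definable sets in the imaginary sorts of lattices.

An abelian variety with bad reduction is compact but need not be stably dominated, and it may move every skeleton. The next result covers all compact groups.

\begin{theoremB}[Theorem~\ref{T:compact}]
Suppose that $k$ is algebraically closed and that $G$ acts on a normal irreducible quasi-projective variety $V$. Let $H$ be a definable subgroup of $G$ such that either
\begin{enumerate}
\item[(a)] $H$ is compact in $G^{\an}$, or
\item[(b)] $H=G$ is a semiabelian variety acting properly on $V$.
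\end{enumerate}
Then every locally closed $H$-stable definable subset of $V^{\an}$ admits an $H(k)$-equivariant strong deformation retraction onto a skeleton of the form $\Lambda\times^F\Sigma_0$. Here $\Lambda$ is a real Lie group through which $H(k)$ acts, $F\leq\Lambda$ is finite, and $\Sigma_0$ is a finite simplicial $F$-complex. In case \textup{(a)}, the skeleton is a finite simplicial complex.
\end{theoremB}

In view of \cite{HHS}, one might expect that properness is unnecessary in (b). This fails already for the multiplicative group.

\begin{theoremC}[Theorem~\ref{T:counter}]
If $k$ is non-trivially valued, there is a smooth projective rational fivefold $V$ with an action of $\Gm$ such that $V^{\an}$ admits no $k^\times$-equivariant deformation retraction onto a skeleton.
\end{theoremC}

The proof of Theorem~A has two main ingredients. The first is a change of group. We show that the orbit space of any stably dominated group embeds topologically in the orbit space of a group of triangular matrices over $\O$, acting linearly on a polydisc. This builds on the description of stably dominated types by semi-lattices \cite[Chapter~5]{HL} and on the triangular form of lattices used in \cite{HHM}. The new point is to make the triangular form continuous where the lattice degenerates.

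A triangular group preserves the tower of coordinate projections, whose fibres are trees. The second ingredient is a construction of skeleta which climbs this tower from the bottom, whereas the induction in \cite{HL} starts at the top. At each stage, every sufficiently large family of finite subtrees carries the homotopy type (Lemma~\ref{L:one}). We may therefore enlarge the family until it is stable under averaging, without disturbing the earlier stages. We do not need retractions compatible with the projections, a delicate problem studied in \cite{Wel}.

The price is that one piece of our homotopy comes from Whitehead's theorem. We thus work with real-valued fields and do not claim that the homotopy is pro-definable. In this respect the results of \cite{HL,HHS} are stronger in the cases they cover. We use the language of \cite{HL} freely, as well as the basic theory of stably dominated groups from \cite{HR}, which is summarized in \cite[Section~2]{HHS}.

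The paper is organized as follows. Section~\ref{S:prelim} contains the results we need from \cite{HL,HHS}, a Vietoris principle and a class of polyhedral sets. In Section~\ref{S:tri} we construct skeleta for triangular groups. Theorems~A, B and~C are proved in Sections~\ref{S:stdom}, \ref{S:compact} and~\ref{S:counter}, respectively.

\section{Some preparations}\label{S:prelim}

\subsection{Definable sets and their Berkovich spaces}\label{Sub:conv}
We fix a field $k$, complete for a non-Archimedean absolute value which may be trivial, and put $\val=-\log|\cdot|$ and $\bk=(k,\RR)$. Varieties are reduced and separated, and algebraic groups are smooth. Unless another base is indicated, \emph{definable} means $\bk$-definable in $\acvf$, and a \emph{definable function} takes values in some $\Gamma_\infty^s$.

A valued extension $L$ of $k$ is \emph{large} if it is algebraically closed and maximally complete with value group $\RR$. In that case $V_L^{\an}=\widehat V(L)$. We write $k^{\max}$ for the large extension whose residue field is algebraic over that of $k$. Every $x\in V^{\an}$ has a \emph{realization} in $V(L)$ for some large $L$. Hence a definable subset of $V$ determines a subset of $V^{\an}$, denoted by the same letter, and definable functions can be evaluated on it. A continuous pro-definable function on $\widehat X$ is obtained in this way from its restriction to $X$, since simple points are dense in the stable completion of each level set of that restriction.

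We use quantifier elimination in the following form.
\begin{itemize}
\item[(QE)] If $D\subseteq\Aa^j\times\Gamma_\infty^s$ is definable, there is a finite tuple $P$ of polynomials over $k$ such that the fibre $D_z$ depends only on $\val P(z)$, and does so definably.
\end{itemize}
A subset of $V^{\an}$ is \emph{tame} if it is the preimage of a real semialgebraic subset of $\RR_\infty^s$ under a definable function. Here $\RR_\infty$ is identified semialgebraically with a half-open interval. Definable sets are tame. A tame set is \emph{$H$-stable} if, for every large $L$, the set of realizations of its points in $V(L)$ is stable under $H(L)$.

If $p$ is a definable stably dominated type on a variety $W$ and $x\in V^{\an}$, we obtain a point $p\otimes x\in(W\times V)^{\an}$ by realizing $p$ over a realization of $x$. When $W$ is a group acting on $V$, its image under the action is written $p*x$. The generic type of the closed disc of radius $\rho\geq0$ around $0$ is denoted by $\eta_\rho$.

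A subset of $\widehat V$ is \emph{$\Gamma$-parametrized} if it is the image of a definable subset of some $\Gamma_\infty^s$ under a pro-definable map. A \emph{skeleton} of $X\subseteq V^{\an}$ is a closed triangulable subset of $X$ contained in the image in $V^{\an}$ of a $\Gamma$-parametrized set defined over $k^{\max}$.

\begin{fact}[{\cite[Proposition~2.23]{HHS}}]\label{F:tensor}
Let $\Theta\subseteq\widehat W$ be $\Gamma$-parametrized over $\bk$. Then $\otimes:\Theta(k^{\max})\times V^{\an}\to(W\times V)^{\an}$ is continuous.
\end{fact}

The cited statement concerns stable completions and iso-definable $\Theta$. Its proof only uses that $\Theta$ has $\Gamma$-internal image in each space of semi-lattices. It descends to $V^{\an}$ because $\widehat V(k^{\max})\to V^{\an}$ is surjective and proper.

\begin{fact}[{\cite[Theorem~11.1.1, Proposition~11.7.1, Sections~14.1--14.2]{HL}}]\label{F:HL}
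Let a finite group $\Lambda$ act on a quasi-projective variety $V$. Let $X\subseteq V$ be definable and $\Lambda$-stable, and let $\xi$ be a definable function on $X$.
\begin{enumerate}
\item There is a $\Lambda$-equivariant pro-definable strong deformation retraction $h$ of $\widehat X$ which preserves $\xi$ and whose final map $h_1$ satisfies $h_1\circ h_t=h_1$. Its image is definably homeomorphic to a definable set $\Omega\subseteq\Gamma_\infty^w$, with $w$ a finite definable set.
\item If $X$ and $\xi$ vary in a definable family, these data may be chosen uniformly definable in the parameter.
\item Over a complete extension $\ell$ of $k$ containing the parameters, $h$ induces a strong deformation retraction of $X_\ell$ onto $\Upsilon=\Omega(\RR)/\Pi$. Here $\Pi$ is the finite group through which $\Aut(\ell^{\max}/\ell)$ acts on $w$.
\end{enumerate}
\end{fact}

In particular, $X_\ell$ and its fixed point sets $X_\ell^{\Lambda'}$, for $\Lambda'\leq\Lambda$, have the homotopy type of finite complexes. The space $\Upsilon$ is a real semialgebraic set. Listing the $\Pi$-orbit of $h_1(x)$ in lexicographic order gives an $(\ell,\RR)$-definable function which is injective on $\Upsilon$.

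\subsection{A Vietoris principle}
In this subsection all spaces are Hausdorff, locally compact and paracompact. Cohomology is sheaf cohomology.

\begin{definition}
A closed inclusion $A\subseteq B$ is an \emph{equivalence} if restriction to $A$ is an equivalence on categories of torsors under any discrete group, and an isomorphism on $H^*(B,\mathcal L)$ for any locally constant abelian sheaf $\mathcal L$ on $B$.
\end{definition}

\begin{lemma}\label{L:viet}\mbox{}
\begin{enumerate}
\item Equivalences are stable under composition and under retracts of pairs.
\item Let $A\subseteq B$ be closed and $g:B\to C$ proper. If $A\cap g^{-1}(c)\subseteq g^{-1}(c)$ is an equivalence for every $c\in C$, then so is $A\subseteq B$.
\item If $A$ and $B$ have the homotopy type of CW complexes, a closed inclusion $A\subseteq B$ is an equivalence if and only if it is a homotopy equivalence.
\end{enumerate}
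\end{lemma}

\begin{proof}
For (1), pull back the coefficients along the retraction. Part (2) is proper base change. Torsors, their isomorphisms and cohomology classes extend from a compact fibre to a neighbourhood, uniquely after shrinking it. Thus the direct images on $C$ of the two stacks of torsors have the same stalks, and likewise for the derived direct images of $\mathcal L$. Part (3) is Whitehead's theorem, as the torsors detect the fundamental groupoid.
\end{proof}

\subsection{Polyhedral sets}
Let $S_d\subseteq(\Gm^d)^{\an}$ be the set of Gauss points of all positive polyradii. The sets below are variants of the skeleta studied in \cite{Duc,DHLY,DT}. We need closures as well as images, so we include proofs.

\begin{definition}
A set $\Sigma\subseteq V^{\an}$ is \emph{thin} if it is contained in a finite union of sets $\psi(\varphi^{-1}(S_d))$, where $\psi:Z\to V$ is a morphism of varieties and $\varphi:Z\to\Gm^d$ is quasi-finite. It is \emph{polyhedral} if, in addition, $\alpha(\Sigma)$ is definable for every definable function $\alpha$ on $V$.
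\end{definition}

\begin{lemma}\label{L:poly}
Polyhedral sets are stable under finite unions, intersections with definable sets, images under morphisms and preimages under quasi-finite morphisms. If $\Sigma$ is polyhedral and $I=\{1\}$ or $I=[0,1]$, then $\{\eta_\rho\otimes x\mid\rho\in I,\ x\in\Sigma\}$ is polyhedral.
\end{lemma}

\begin{proof}
The first three operations are immediate. For a quasi-finite $g:V'\to V$, replace $Z$ by $Z\times_VV'$, and apply (QE) on affine charts to the family of sets $\alpha(g^{-1}(x))$. For the last assertion, use $Z\times\Gm$ and $Z\times\{0\}$, and apply (QE) to the definable function $(x,-\log\rho)\mapsto\alpha(\eta_\rho\otimes x)$.
\end{proof}

The next lemma is a form of the rigidity of skeleta \cite[Section~8.3]{HL}. The compactness argument in its proof is the one used in \cite{DT}.

\begin{lemma}\label{L:rigid}
If $\Sigma\subseteq V^{\an}$ is thin, there is a definable function $\alpha$ such that every homotopy of $V^{\an}$ which starts at the identity and preserves $\alpha$ fixes $\Sigma$ pointwise.
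\end{lemma}

\begin{proof}
We may assume $\Sigma=\psi(\varphi^{-1}(S_d))$ with $Z$ irreducible of dimension $d$. Let $Z'$ be the closure of $\psi(Z)$. Call a transcendence basis of a valued extension of $k$ \emph{monomial} if the valuation restricts to a Gauss valuation on the field it generates. Equivalently, its initial forms in the graded residue field are algebraically independent over the graded residue field of $k$.

The Krull valuations of $k(Z)$ which extend that of $k$ and make $\varphi$ monomial form a compact set $\mathcal M$ in the constructible topology. Let $v\in\mathcal M$. By Abhyankar's inequality for $k\subseteq k(Z')\subseteq k(Z)$, there is a monomial basis $\varphi'$ of $k(Z')$, and it extends to a monomial basis $\theta$ of $k(Z)$. The initial forms of $\varphi$ are algebraic over those of $\theta$. The relations expressing this amount to finitely many inequalities between values, so they hold on a neighbourhood of $v$ in $\mathcal M$. Counting transcendence degrees, we see that $\theta$, hence $\varphi'$, is monomial throughout this neighbourhood. By compactness, finitely many bases $\varphi'$ suffice for all of $\mathcal M$.

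We are thus reduced to $\Sigma=\varphi^{-1}(S_d)$, where $Z\subseteq V$ is locally closed and $\varphi:Z\to\Gm^d$ is flat and quasi-finite. Then $\varphi^{\an}$ is open. Let $\alpha$ record the characteristic function of $Z$ and $\val\varphi$, and let $h$ be a homotopy as in the statement.

Suppose that $\varphi(h_t(x))\notin S_d$ for some $t$ and some $x\in\Sigma$. Then there is a polynomial $f=\sum c_\nu T^\nu$ with
\[|f(\varphi(h_t(x)))|<\max_\nu|c_\nu|\,|\varphi(x)|^\nu.\]
This inequality persists on a neighbourhood of $x$ in $\Sigma$, whose image under $\val\varphi$ has non-empty interior in $\RR^d$. But the inequality forces the maximum to be attained twice, which happens only on a finite union of hyperplanes. This is a contradiction. So the path $t\mapsto h_t(x)$ lies in a fibre of $\varphi$, and is constant.
\end{proof}

\begin{corollary}\label{C:poly}
Let $V$ be quasi-projective and $\Sigma\subseteq V^{\an}$ polyhedral. In Fact~\ref{F:HL}, with $X=V$ and $\ell=k$, we may arrange that $\Sigma$ is the image in $\Upsilon$ of a definable subset of $\Omega(\RR)$. Moreover, the closure of $\Sigma$ is polyhedral.
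\end{corollary}

\begin{proof}
Adding to $\xi$ the function given by Lemma~\ref{L:rigid}, we get $\Sigma\subseteq\Upsilon$. If $\beta$ is a definable function injective on $\Upsilon$, then $\Sigma=\Upsilon\cap\beta^{-1}(\beta(\Sigma))$. This proves the first assertion. It follows that $\overline\Sigma$ is also the image of a definable subset of $\Omega(\RR)$, so it remains to show that $\overline\Sigma$ is thin.

We may take $V=\PP^n$ and $\Sigma=\psi(\varphi^{-1}(S_d))$, with $Z$ irreducible of dimension $d$. Let $R(t,u)$ be the norm of $\sum u_i\psi_i$ from $k(Z)$ to $k(t_1,\ldots,t_d)$, with denominators cleared. Choose a complete toric variety whose fan refines the normal fan of the Newton polytope of $R$ with respect to $t$. The rational map sending $t$ to the form $R(t,\cdot)$ up to scalars is regular on an open subset $U$ containing the generic point of every torus orbit. The variety
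\[\textstyle U'=\{(t,y)\in U\times\PP^n\mid \sum u_iy_i\text{ divides }R(t,\cdot)\}\]
is finite over $U$. The closure of $S_d$ in the toric variety is the union of the sets of Gauss points of the orbits, so it is a compact thin subset of $U^{\an}$. Its preimage in $U'^{\,\an}$ projects to a compact thin subset of $(\PP^n)^{\an}$ containing $\Sigma$.
\end{proof}

In particular, a compact polyhedral set is a finite simplicial complex, and each of its points is cut out in it by a definable set.

\section{Skeleta for triangular groups}\label{S:tri}

Let $E_j\subseteq(\Aa^j)^{\an}$ be the closed unit polydisc, let $E=E_m$, and let $f_j:E\to E_j$ be the projection to the first $j$ coordinates. We fix $n\leq m$ and a finite group $\Lambda$ which permutes the coordinates $z_1,\ldots,z_m$ and fixes $z_1,\ldots,z_n$. Put $\Lambda_j=\Lambda$ for $j\leq n$ and $\Lambda_j=1$ for $j>n$. Thus $f_j$ is $\Lambda_j$-invariant.

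\subsection{One coordinate at a time}
Let $\xi_0:E\to\RR_\infty^q$ be a continuous definable function whose components are permuted by $\Lambda$. Write $\xi$ for its composite with the quotient map to $\Delta=\RR_\infty^q/\Lambda$. The fibre of $E_j$ over $b\in E_{j-1}$ is the closed unit disc $\mathbb D_b$ over the completed residue field $\mathcal H(b)$.

\begin{lemma}\label{L:one}
For $1\leq j\leq m$, there is a finite set $\mathcal P\subseteq k[z_1,\ldots,z_j]$ with the following property. Let $b\in E_{j-1}$. Let $T\subseteq\mathbb D_b$ be a finite subtree containing the Gauss point and all zeros in $\mathbb D_b$ of the non-zero polynomials $P(b,\cdot)$, $P\in\mathcal P$. Then, for all $\gamma\in\Delta$ and $\Lambda'\leq\Lambda_j$, the inclusion
\[f_j^{-1}(T)\cap\xi^{-1}(\gamma)\cap E^{\Lambda'}\ \subseteq\ f_j^{-1}(\mathbb D_b)\cap\xi^{-1}(\gamma)\cap E^{\Lambda'}\]
is an equivalence.
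\end{lemma}

\begin{proof}
\emph{Step 1: the polynomials.} Apply Fact~\ref{F:HL} uniformly to the fibres of $f_j$, with the function $\xi_0$ and the group $\Lambda_j$. For $y$ in such a fibre, let $\zeta(y)$ consist of $\xi(y)$ and the list, in increasing order, of all coordinates of all the points $h_1(\lambda y)$, $\lambda\in\Lambda_j$. We pad these lists to a common length. On each fibre, $\zeta$ is continuous, $\Lambda_j$-invariant, preserved by $h$, and finite-to-one on the image of $h_1$. Hence the following holds over any complete extension of $k$.
\begin{itemize}
\item[($\dagger$)] Each fibre of $(f_j,\zeta)$ admits a $\Lambda_j$-equivariant strong deformation retraction onto a finite set.
\end{itemize}

By (QE), $\zeta=\Xi\circ\val Q$ for some tuple $Q$ of polynomials. By (QE) again, there is a finite set $\mathcal P_1\subseteq k[z_1,\ldots,z_j]$ such that the set $\val Q(f_j^{-1}(z))$ depends only on $\val\mathcal P_1(z)$. The function $\Xi$ is continuous on this set, because $\zeta$ is continuous on the compact fibre $f_j^{-1}(z)$. Therefore $\zeta$ is continuous on each level set of $\val\mathcal P_1$ in $E$.

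Next apply Fact~\ref{F:HL} uniformly in a parameter $(b,a)\in\O^{j-1}\times\O$ to the set $f_{j-1}^{-1}(b)$, preserving the function
\[\omega_a=(\zeta,\ \val\mathcal P_1,\ \val(z_j-a)).\]
For each enumeration of $w$, the graph of $\omega_a$ on $\Omega$ belongs to a fixed family of sets definable in $\Gamma_\infty$, by stable embeddedness. Apply (QE) to the set of parameters of these graphs. We obtain a finite set $\mathcal P_2$ such that, over a large field, the homotopy type of $f_{j-1}^{-1}(b)$ \emph{over the target of $\omega_a$} depends only on $\val\mathcal P_2(b,a)$. Put $\mathcal P=\mathcal P_1\cup\mathcal P_2$.

\emph{Step 2: a reduction.} Fix $b$ and $T$, and put $\ell=\mathcal H(b)$. For $x\in T$, let $F$ be the fibre over $x$ of the canonical retraction $\mathbb D_b\to T$. The function $\val\mathcal P$ is constant on $F$, so $\zeta$ is continuous on $f_j^{-1}(F)$. Let $Z$ be a level set of $\zeta$ in $f_j^{-1}(F)$, and let $Z_x$ be its fibre over $x$. By two applications of Lemma~\ref{L:viet}(2), it suffices to show that $Z_x^{\Lambda'}\subseteq Z^{\Lambda'}$ is an equivalence.

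We may assume $F\neq\{x\}$. Then $F$ and $Z$ are compact and $(\ell,\RR)$-definable. Over $L=\ell^{\max}$, the set $F$ becomes a finite disjoint union of sets
\[\textstyle F'=\{x'\}\sqcup\bigsqcup D.\]
Here $x'$ is the generic point of a closed disc of some radius $\rho>0$, and $D$ runs through all but finitely many of its maximal open subdiscs. In particular there are infinitely many $D$. Write $Z_{F'}$, $Z_{x'}$ and $Z_D$ for the corresponding parts of $Z_L$.

\emph{Step 3: $H^1(Z,\QQ)=0$, and every component of $Z$ meets $Z_x$ in a non-empty connected set.} Let $Z'\subseteq f_{j-1}^{-1}(b)_L$ be the compact set where $\zeta$ and $\val\mathcal P_1$ take the same values as on $Z$. For $a\in D(L)$, we have
\[H_c^*(Z_D,\QQ)=H^*\bigl(Z'\cap\{|z_j-a|\leq\rho\},\ Z'\cap\{|z_j-a|=\rho\};\ \QQ\bigr).\]
Since $\val\mathcal P_2$ is constant on $F'$, this group is independent of $D$ up to isomorphism. On the other hand,
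\[\textstyle H^*(Z_{F'},Z_{x'};\QQ)=\bigoplus_DH_c^*(Z_D,\QQ).\]
The left side is finite-dimensional, by Fact~\ref{F:HL} and ($\dagger$). So all summands vanish, and $H^*(Z_{F'},\QQ)=H^*(Z_{x'},\QQ)$. By ($\dagger$), $H^1(Z_{F'},\QQ)=0$. Moreover each component of $Z_{F'}$ contains exactly one component of $Z_{x'}$.

By Fact~\ref{F:HL}(3), the map $Z_L\to Z$ is, up to homotopy, the quotient of a finite complex by a finite quotient of $\Aut(L/\ell)$. Thus $H^1(Z,\QQ)=0$, and the components of $Z_L$ above a given component of $Z$ are conjugate. The union of the sets $Z_{x'}$ is stable under $\Aut(L/\ell)$ and maps onto $Z_x$. The assertion follows.

\emph{Step 4: fixed points.} Let $Z\to C\to F$ be the monotone-light factorization. Thus $C$ is the compact Hausdorff space of connected components of the fibres of $Z\to F$. By ($\dagger$), $C\to F$ has finite fibres, and $Z^{\Lambda'}\to C^{\Lambda'}$ is surjective with contractible fibres. As $F$ has dimension at most one, the Leray spectral sequence shows that $C$ has cohomological dimension at most one. It also gives
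\begin{equation}\label{eq:cd}
H^i(Z^{\Lambda'},\mathcal L)=0\quad\text{for $i\geq2$ and $\mathcal L$ locally constant.}
\end{equation}

We have $H^1(C,\QQ)=H^1(Z,\QQ)=0$. By the bound on dimension, $H^1(C',\QQ)=0$ for every closed $C'\subseteq C$. Hence $H^1(Z^{\Lambda'},\QQ)=0$, and $C$ contains no circle. The components of $C$ are images of those of $Z$, so they are path connected. Each contains exactly one point over $x$, by Step~3. Therefore each $c\in C$ is joined to the point over $x$ in its component by a unique arc. If $\Lambda'$ fixes $c$, it preserves this arc and its ends, and being finite it fixes the arc pointwise. It follows that $Z_x^{\Lambda'}\subseteq Z^{\Lambda'}$ is bijective on components.

A finite complex satisfying \eqref{eq:cd} is homotopy equivalent to a graph, by the theorems of Wall \cite{Wal} and Stallings \cite{Sta}. Since $H^1(Z^{\Lambda'},\QQ)=0$, the components of $Z^{\Lambda'}$ are contractible. So are those of $Z_x^{\Lambda'}$, by ($\dagger$). The inclusion is thus a homotopy equivalence.
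\end{proof}

\subsection{Climbing the tower}\label{Sub:tower}
Let $\BB$ be a finite product of groups of invertible lower triangular matrices, acting linearly on $\Aa^m$ from the right, by polynomial formulas over $\ZZ$. We assume that the action is \emph{triangular}: the $j$th coordinate of $z\beta$ has the form
\[u_j(\beta)z_j+\text{(a linear form in $z_1,\ldots,z_{j-1}$)},\]
where $u_j(\beta)$ is a diagonal entry of $\beta$. We also assume that $\Lambda$ permutes the factors of $\BB$ compatibly with the two actions on $\Aa^m$.

Let $r:E_j\to E_j$ be convolution with the generic type of $\BB(\O)$, which is the Gauss point in the matrix entries. The maps $r$ are continuous and idempotent. They commute with the projections and with the action of $\Lambda$ on $E$, and they send polyhedral sets to polyhedral sets by Lemma~\ref{L:poly}. We write $Y^r$ for the set of fixed points of $r$ in $Y$. If $b\in E_{j-1}^r$, then $r$ preserves $\mathbb D_b$ and fixes its Gauss point, because $u_j(\beta)$ is a unit.

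\begin{theorem}\label{T:tri}
Let $Y\subseteq E$ be a locally closed tame set, stable under $\BB(\O)$ and $\Lambda$, such that $f_n:Y^r\to E_n$ has finite fibres. Then $Y^r$ admits a $\Lambda$-equivariant strong deformation retraction onto a finite simplicial $\Lambda$-complex contained in a polyhedral set.
\end{theorem}

\begin{proof}
By (QE), $Y$ is the preimage of a semialgebraic set under $\val Q$, for a tuple $Q$ of polynomials permuted by $\Lambda$. Take $\xi_0=\val Q\circ r$. As $Y=r^{-1}(Y)$, we have $Y=\xi^{-1}(S)$ with $S=\xi(Y)$ a locally closed semialgebraic subset of $\Delta$. Note that $\xi\circ r=\xi$.

We construct compact polyhedral sets $\Sigma_j\subseteq E_j^r$, each lying over the previous one, starting with the point $\Sigma_0=E_0$. Setting $B_j=E^r\cap f_j^{-1}(\Sigma_j)$, we require the following.
\begin{itemize}
\item[($*_j$)] For every $\Lambda'\leq\Lambda_j$, the inclusion $B_j^{\Lambda'}\subseteq B_{j-1}^{\Lambda'}$ is an equivalence on each fibre of $(f_{j-1},\xi)$.
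\end{itemize}

Given $\Sigma_{j-1}$, take $\mathcal P$ as in Lemma~\ref{L:one}, with $z_j\in\mathcal P$. For each $b\in\Sigma_{j-1}$, join the zeros in $\mathbb D_b$ of the non-zero polynomials $P(b,\cdot)$ to the Gauss point. Let $T\subseteq E_j$ be the closure of the union of all these segments.

The set $T$ is polyhedral. Indeed, the locus where $P$ vanishes and $P(b,\cdot)\neq0$ is quasi-finite over $\Aa^{j-1}$, and the segments arise by adding $\eta_\rho$, $\rho\in[0,1]$, to the last coordinate. So Lemma~\ref{L:poly} and Corollary~\ref{C:poly} apply. Adding $\eta_\rho$ is continuous and hence preserves $T$, so the fibres $T_b$ are connected.

Both $T_b$ and $r(T_b)$ are compact, connected and polyhedral, and both contain the Gauss point. Thus $T_b\cup r(T_b)$ is a finite subtree of $\mathbb D_b$ stable under $r$. Apply Lemma~\ref{L:one} to this tree. The map $r$ retracts the resulting pair onto its pair of $r$-fixed sets, and the fixed set of $r$ in the tree is $r(T_b)$. By Lemma~\ref{L:viet}(1), $\Sigma_j=r(T)$ satisfies ($*_j$).

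Now put $\Sigma=Y\cap B_n$. This is a closed $\Lambda$-stable subset of $Y^r$. By ($*_1$), \dots, ($*_n$) and Lemma~\ref{L:viet},
\begin{equation}\label{eq:equiv}
\Sigma^{\Lambda'}\subseteq(Y^r)^{\Lambda'}\text{ is an equivalence for every }\Lambda'\leq\Lambda.
\end{equation}
Likewise, ($*_{n+1}$), \dots, ($*_m$) show that $\Sigma_m=B_m\subseteq B_n$ is an equivalence on each fibre of $(f_n,\xi)$. The fibres of $B_n$ lying over $S$ are finite, so they are contained in $\Sigma_m$. Hence $\Sigma=Y\cap\Sigma_m$.

By Corollary~\ref{C:poly}, there is a $\Lambda$-equivariant strong deformation retraction of $(\Aa^m)^{\an}$ which preserves $E$ and $\xi_0$, and whose image $\Upsilon$ contains $\Sigma_m$ as a semialgebraic subset. It retracts $Y$ onto $\Upsilon_Y=\Upsilon\cap Y$. Also, $Y^r\subseteq Y$ is an equivariant homotopy equivalence: convolution with the Gauss point of radius $t\in[0,1]$ around $1\in\BB$ is an equivariant homotopy from the identity to $r$. With \eqref{eq:equiv} and Lemma~\ref{L:viet}(3), we conclude that $\Sigma^{\Lambda'}\subseteq\Upsilon_Y^{\Lambda'}$ is a homotopy equivalence for every $\Lambda'$.

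The pair $(\Upsilon_Y,\Sigma)$ is semialgebraic, $\Upsilon_Y$ is locally compact and $\Sigma$ is closed in it. So it is a $\Lambda$-CW pair. By the equivariant Whitehead theorem \cite[Section~II.2]{tD}, $\Sigma$ is an equivariant strong deformation retract of $\Upsilon_Y$, hence of $Y$. Composing the homotopy with $r$ shows that it is one of $Y^r$.

Finally, triangulate $\Sigma$ equivariantly as a union of open simplices of a finite complex. It retracts equivariantly onto the subcomplex of the barycentric subdivision spanned by the barycentres of these simplices.
\end{proof}

\section{Equivariant retractions for stably dominated groups}\label{S:stdom}

In this section $G$ acts on a quasi-projective variety $V$, the subgroup $H\leq G$ is definable, and $X\subseteq V^{\an}$ is a locally closed $H$-stable tame set.

\subsection{Retracting onto the invariant points}
We first carry out the averaging of \cite{Ber,HHS}. For our purposes the path from the identity to $p_N$ need not pass through generic types of subgroups. Invariance under conjugation is enough.

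\begin{lemma}\label{L:path}
Let $N$ be a connected stably dominated definable normal subgroup of $H$. Assume that the inner automorphisms of $N$ have finite index in the group of automorphisms of $N$ induced by $H$. Then $X^N$ is an $H(k)$-equivariant strong deformation retract of $X$.
\end{lemma}

\begin{proof}
The space $\widehat N$ is definably connected \cite[Lemma~3.5]{HHS}. By Fact~\ref{F:HL}, there is a continuous path $\theta_t$ in $\widehat N$ from the identity to $p_N$, parametrized by a generalized interval and definable over $\RR$ and a finite extension of $k$. Let $\theta'_t$ be the type of $gyg^{-1}$, where $(g,y)\models p_N\otimes\theta_t$. This path has the same ends, and each $\theta'_t$ is invariant under conjugation by $N$.

Such a type commutes under convolution with every stably dominated type on $N$. This follows from $yz=z(z^{-1}yz)$ and the symmetry of $\otimes$. The path $\theta'$ has only finitely many conjugates under $H$ and the Galois group of $k$. Let $q_t$ be their convolution product. It does not depend on the order of the factors, so it is $\bk$-definable and invariant under conjugation by $H$. By Fact~\ref{F:tensor}, $q$ is a continuous path from the identity to $p_N$, and $(t,x)\mapsto q_t*x$ is continuous. This homotopy is $H(k)$-equivariant. It fixes $X^N$ because $q_t*p_N=p_N$.
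\end{proof}

\subsection{Orbits as modules}
For the rest of the section $H$ is stably dominated. Then $N=H^0$ is definable and $\Lambda=H/N$ is finite \cite[Fact~2.11]{HHS}. We replace $H$ by the union of the $\bk$-definable cosets of $N$, which does not change $H(k)$. The generic type $p_\lambda$ of each coset $\lambda$ is now $\bk$-definable, and $\Lambda$ acts on $X^N$ by $\lambda x=p_\lambda*x$. The action of $H(k)$ on $X^N$ factors through this one.

Fix a projective embedding of $V$, not necessarily equivariant. For a form $s$ of degree $d$, put $\|s\|(x)=|s(x)|/\max_i|x_i|^d$. For a point $x$ of $V$ in any model, put
\[\nu_x(s)=\|s\|(p_N*x),\qquad \nu'_x(s)=\max_{\lambda\in\Lambda}\|s\|(p_\lambda*x).\]
These depend only on the orbits $Nx$ and $Hx$, respectively.

\begin{lemma}\label{L:separate}
For all sufficiently divisible $d$, the restriction of $\nu_x$ to forms of degree $d$ determines $Nx$, and that of $\nu'_x$ determines $Hx$.
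\end{lemma}

\begin{proof}
The first assertion is the second for $H=N$. Work in the monster model and suppose $Hx\neq Hy$. The finite sets $\{p_\lambda*x\}$ and $\{p_\lambda*y\}$ are disjoint, since their members concentrate on different orbits. Let $A$ be their union. Choose forms $s_1,\ldots,s_q$ whose norms distinguish the members of $A$. Let $J$ be maximal among the sets $\{i\mid\|s_i\|(p)\neq0\}$, $p\in A$.

A general monomial $s$ with positive exponents in $(s_i)_{i\in J}$ has pairwise distinct non-zero norms at the members of $A$ which give the set $J$, and norm zero at the others. The maximum of $\|s\|$ on $A$ is then attained once, so $\nu'_x(s)\neq\nu'_y(s)$. The same holds for the powers of $s$. By compactness, one degree works for all $x$ and $y$, and so do its multiples.
\end{proof}

Fix such a $d$ and forms $s_1,\ldots,s_e$ of degree $d$ over $\O_k$ which include all monomials and a set of equations for $\overline V\setminus V$. Let $\delta$ be the maximum of $\|s_i\|$ over these equations. Then $\delta:V^{\an}\to(0,1]$ is continuous and proper.

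Let $L$ be large and $x\in V(L)$. Write $v(x)$ for the vector $(s_1(x),\ldots,s_e(x))$, scaled to have norm $1$. Through the $s_i$, we regard $\nu_x$ as a seminorm on the dual of $L^e$. Put
\[M(x)=\{v\in L^e\mid |l(v)|\leq\nu_x(l)\text{ for all linear forms }l\},\qquad M'(x)=\sum_{\lambda\in\Lambda}M(\lambda x).\]
These are uniformly definable submodules of $\O^e$. Since $L$ is large, seminorms on finite-dimensional spaces are diagonalizable. So $M(x)$ and $M'(x)$ are finitely generated, and they determine $\nu_x$ and $\nu_x'$ in degree $d$. By Lemma~\ref{L:separate}, they determine $Nx$ and $Hx$.

\begin{lemma}\label{L:sample}
If $g_0,\ldots,g_e$ is a Morley sequence of $p_N$ over $L$, the vectors $v(g_ix)$ generate $M(x)$ after extension of scalars.
\end{lemma}

\begin{proof}
Choose a basis of $M(x)$. The coordinates of $v(g_ix)$ in this basis are integral. Their residues are linearly independent over the residue field of $L$, because the dual basis is orthonormal for $\nu_x$. As $p_N$ is a definable type, they are also linearly independent over the residue field of $L(g_0,\ldots,g_{i-1})$. So the residues of the vectors $v(g_ix)$ are successively independent until they span.
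\end{proof}

\subsection{Triangular codes}
Let $\BB_s$ be the group of invertible lower triangular $s\times s$ matrices. We attach to every finitely generated module $M\subseteq\O^s$ an orbit of $\BB_s(\O)$, acting by right multiplication on the lower triangular matrices over $\O$.

Suppose first that the projection of $M$ to the first $s-1$ coordinates has rank $s-1$. By column reduction, $M$ is generated by the columns of a lower triangular matrix $T$. Its first $s-1$ diagonal entries are non-zero; let $c$ be their product. The columns $j,\ldots,s$ of $T$ generate $M\cap\{v_1=\cdots=v_{j-1}=0\}$, so $T$ is unique up to $\BB_s(\O)$. We attach to $M$ the orbit of $cT$. This orbit determines $M$, since the leading principal minor of $cT$ of size $s-1$ has absolute value $|c|^s$. If the projection has smaller rank, we put $c=0$ and attach the orbit $\{0\}$.

Now let $M\subseteq\O^e$ be finitely generated. For each sequence $J\in\{1,\ldots,e\}^s$ with $1\leq s\leq e+1$, let $M_J\subseteq\O^s$ be the image of $M$ under the coordinates listed in $J$. A \emph{code} of $M$ is a family $(w_J)_J$ with $w_J$ in the orbit attached to $M_J$.

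A code determines $M$. Indeed, it tells us for which $J$ of length at most $e$ the module $M_J$ has full rank. Take such a $J$ of maximal length, possibly empty. Then $M\to M_J$ is bijective, and the modules $M_{(J,i)}$, which the code determines, are the graphs of the coordinates of its inverse.

A \emph{code} of $x\in V(L)$ is a code of $M'(x)$, followed by codes of the modules $M(\lambda^{-1}x)$, $\lambda\in\Lambda$. It is a point of $\O^m$, for some $m$, and the code of $M'(x)$ occupies the first $n$ coordinates, for some $n$. The codes of $x$ form one orbit under $\BB(\O)$, where $\BB$ is a product of groups $\BB_s$. If we order the entries of each matrix by decreasing column index, the action of $\BB$ is triangular. The group $\Lambda$ permutes the last $|\Lambda|$ blocks. We are thus in the setting of Subsection~\ref{Sub:tower}.

For $x\in V^{\an}$, choose a code of a realization of $x$, take the point of $E$ it induces, and apply $r$. The result $\Phi(x)\in E^r$ does not depend on the choices, and $\Phi(p_N*x)=\Phi(x)$. Let $Y\subseteq E$ be the set of points induced by codes of realizations of points of $X$.

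\begin{proposition}\label{P:code}
The set $Y$ satisfies the hypotheses of Theorem~\ref{T:tri}, and $\Phi:X^N\to Y^r$ is a $\Lambda$-equivariant homeomorphism.
\end{proposition}

\begin{proof}
We first show that $\Phi$ is continuous, by computing a code from $x$ and auxiliary generic data. Take a Morley sequence of length $e+1$ in each $p_\lambda$. Normalize each vector $(s_i(gx))_i$ by dividing it by its value under a generic linear form over $\O$. By Lemma~\ref{L:sample}, these vectors give a generating matrix for each of the modules $M_J\subseteq\O^s$ to be coded. Multiply it on the right by a generic matrix over $\O$ to obtain a square matrix $A$ of size $s$.

All the auxiliary data together realize a fixed definable stably dominated type $p$. The map $x\mapsto p\otimes x$ is continuous, and the entries of the matrices $A$ are regular functions on a Zariski open set containing its image.

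Let $c(A)$ be the leading principal minor of $A$ of size $s-1$. It vanishes when $c=0$ for $M_J$. Otherwise $A=TC$, with $T$ as above and $C$ generic in $\GL_s(\O)$. Write $C=\beta U$ with $\beta\in\BB_s(\O)$ and $U$ upper unitriangular. Then $|c(A)|=|c|$, and $T\beta$ is the lower triangular factor $T(A)$ in the Gauss decomposition of $A$. This factor is a rational function of $A$, regular where the leading principal minors of size less than $s$ are non-zero, as they are here. So a code of $x$ is given by the matrices $c(A)T(A)$, read as $0$ when $c(A)=0$. Their entries have absolute value at most $|c(A)|$.

Fix $x_0\in V^{\an}$ and a polynomial $P$ on $\Aa^m$. Let $w$ be the code just described. Let $w^0$ be obtained from $w$ by replacing with $0$ the matrices for which $c(A)$ vanishes at $x_0$. Near $x_0$, the function $|P(w^0)|$ is the absolute value of a regular function at $p\otimes x$, so it is continuous. Also $|P(w)-P(w^0)|$ is bounded by a constant times the largest of the omitted $|c(A)|$, which tends to $0$ as $x\to x_0$. Hence $\Phi$ is continuous.

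Suppose $x,y\in(V^{\an})^N$ and $\Phi(x)=\Phi(y)$. By amalgamation of valued fields, $x$ and $y$ have realizations with a common code. These lie in the same $N$-orbit, so $x=p_N*x=p_N*y=y$. If we only know that $f_n\Phi(x)=f_n\Phi(y)$, we obtain realizations in the same $H$-orbit, and so $y\in\Lambda x$. Thus $\Phi$ is injective on $(V^{\an})^N$, and $f_n$ has finite fibres on its image. Clearly $\Phi$ is $\Lambda$-equivariant there, and $\Phi(X^N)=Y^r$.

For $x\in(V^{\an})^N$, the number $\|s_i\|(x)$ is the absolute value of a coordinate of $\Phi(x)$, namely the one given by the module $M(x)$ and $J=(i)$. So $\delta=\delta'\circ\Phi$ on $(V^{\an})^N$, for a continuous function $\delta'$ on $E$. As $\delta$ is proper, $\Phi$ is a proper map from $(V^{\an})^N$ to $\{\delta'>0\}$. It is therefore a homeomorphism onto its image.

It remains to check the hypotheses on $Y$, which is visibly stable under $\BB(\O)$ and $\Lambda$. The set $Y^r$ is locally compact, so $Y=r^{-1}(Y^r)$ is locally closed. Write $X=\alpha^{-1}(S)$ with $\alpha$ definable and $S$ semialgebraic. Replacing $\alpha(x)$ by $\alpha(p_N*x)$, we may assume that $\alpha$ is $N$-invariant. It then induces a definable function on the definable set of all codes, and $Y$ is the preimage of $S$. So $Y$ is tame.
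\end{proof}

\begin{theorem}\label{T:stdom}
Let $H$ be stably dominated and $X\subseteq V^{\an}$ a locally closed $H$-stable tame set. There is a skeleton $\Sigma\subseteq X^N$ which is a finite simplicial $\Lambda$-complex, a $\Lambda$-equivariant strong deformation retract of $X^N$, and an $H(k)$-equivariant strong deformation retract of $X$.
\end{theorem}

\begin{proof}
Transport the retraction of Theorem~\ref{T:tri} to $X^N$ by Proposition~\ref{P:code}, and precede it by that of Lemma~\ref{L:path}. We must check that the final image $\Sigma$ lies in a $\Gamma$-parametrized set. Let $D$ be the definable set of all codes. Sending a code of $x$ to $p_N*x$ is a pro-definable map $D\to\widehat V$. Its canonical extension $\widehat D\to\widehat V$ induces $\Phi^{-1}$ on $Y^r$. By Corollary~\ref{C:poly}, $\Phi(\Sigma)$ lies in the image of a $\Gamma$-parametrized subset of $\widehat D$, and the claim follows.
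\end{proof}

\section{Compact groups and semiabelian varieties}\label{S:compact}

In this section $k$ is algebraically closed. For an algebraic group $G$, let $\pi:G^0\to A$ be the abelian quotient in Chevalley's theorem. We reduce Theorem~B to Theorem~\ref{T:stdom} by finding a global slice. We need two classical results.

\begin{fact}[Raynaud uniformization, see \cite{BL}]\label{F:Raynaud}
For a semiabelian variety $S$, there is a functorial, continuous, proper and surjective map $\tau_S:S^{\an}\to\RR^d/\mathsf M$, with $\mathsf M$ a discrete subgroup. It is a homomorphism on points, and its kernel is the generic fibre of a smooth connected formal group scheme. If $S$ is an abelian variety, the target is a compact torus.
\end{fact}

The semiabelian case follows from the abelian one by pulling $S$ back to the Raynaud extension of its abelian quotient $A$. The map $\tau_S$ is definable. Indeed, above each member of a finite affinoid cover of $A$ it is given by valuations of toric coordinates and of invertible analytic functions on that member, and the latter can be approximated by rational functions. We write $\tau$ for $\tau_A$ and $\TT$ for its target.

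\begin{fact}[Nishi--Matsumura, Brion {\cite[Theorem~2]{Bri}}]\label{F:Brion}
If $G^0$ acts faithfully on a normal irreducible quasi-projective variety $V$, there is a $G^0$-equivariant morphism from $V$ to the quotient of $A$ by a finite subgroup scheme.
\end{fact}

\begin{lemma}\label{L:compact}
A compact definable subgroup $H$ of $G^0$ with $\tau\pi(H)=0$ is stably dominated. In particular, so is every compact definable subgroup of an affine group.
\end{lemma}

\begin{proof}
We may work over a large field $L$. An extension of stably dominated groups is stably dominated \cite[Lemma~4.3]{HR}, so we treat $\pi(H)$ and $H\cap\ker\pi$ separately. The former lies in the generic fibre of a formal group scheme, by Fact~\ref{F:Raynaud}. So does the latter: a bounded linear group preserves a norm, and is therefore conjugate into $\GL_n(\O)$. We may thus assume $H\subseteq\mathcal G_\eta$, with $\mathcal G$ a quasi-compact formal group scheme.

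Let $\mathcal U\subseteq\mathcal G$ be an affine open subset. The compact set $H\cap\mathcal U_\eta$ is a finite union of sets cut out in affinoid domains by weak inequalities $|f_i|\leq|g_i|$ (see \cite[Section~3.7]{HL}). Each of these is the image of an affinoid space $\{f_i=t_ig_i,\ |t_i|\leq1\}$. Hence $H\cap\mathcal U_\eta$ has a finite Shilov boundary $\partial_{\mathcal U}$ with respect to the analytic functions on $\mathcal U_\eta$.

If $\mathcal U'\subseteq\mathcal U$ is the locus where $g$ is invertible, then $\partial_{\mathcal U'}=\partial_{\mathcal U}\cap\mathcal U'_\eta$, as one sees from the maximum of $|fg^n|$ for $n\to\infty$. So the union of all the $\partial_{\mathcal U}$ is a finite non-empty subset of $\widehat H(L)$. It is stable under translation by $H(L)$, and its members are therefore generic types of $H$.
\end{proof}

\begin{theorem}\label{T:compact}
Let $G$ act on a normal irreducible quasi-projective variety $V$. Assume that \textup{(a)} $H$ is a compact definable subgroup of $G$, or that \textup{(b)} $H=G$ is semiabelian and acts properly. Let $X\subseteq V^{\an}$ be a locally closed $H$-stable tame set. Then $X$ admits an $H(k)$-equivariant strong deformation retraction onto a skeleton $\Lambda\times^F\Sigma_0$ as in Theorem~B.
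\end{theorem}

\begin{proof}
Dividing by the kernel, we may assume that the action is faithful. Composing the morphism of Fact~\ref{F:Brion} with an isogeny, we get $\psi:V\to A$ and $n\geq1$ with $\psi(gx)=\psi(x)+n\pi(g)$ for $g\in G^0$. The finite group $G/G^0$ acts on $A$ by conjugation. Replace $\psi(x)$ by $\sum_ig_i\cdot\psi(g_i^{-1}x)$, where the $g_i$ represent $G/G^0$, and replace $n$ by $n[G:G^0]$. Then $\psi$ is equivariant for an action of all of $G$ on $A$ by affine maps.

\emph{The groups $N$ and $\Lambda$.} In case (b), let $N=\ker\tau_G$, a connected stably dominated group. In case (a), the group $H\cap G^0\cap\ker(\tau\pi)$ is stably dominated by Lemma~\ref{L:compact}, and we let $N$ be its connected component. In both cases $N$ is normal in $H$, and each element of $H/N$ is algebraic over $\bk$ and a tuple from $\Gamma$. As $k$ is algebraically closed, it is even definable over these \cite[Section~3.4]{HHM}. So the generic types $p_\lambda$ of the cosets of $N$ form a $\Gamma$-parametrized set.

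Let $\Lambda$ be the set of its points over $k^{\max}$, which we identify with the closed subset $H^N$ of $H$. By Fact~\ref{F:tensor}, $\Lambda$ is a topological group acting continuously on $X^N$. In case (b) it is $\RR^d/\mathsf M$. In case (a) it is compact, and an open subgroup of it maps to $\TT$ with finite kernel. So $\Lambda$ is a Lie group.

Lemma~\ref{L:path} applies to $N$ and $H$. This is clear in case (b). In case (a), the quotient of $G$ by the centre of $G^0$ is affine, so the image of $H$ in it is stably dominated by Lemma~\ref{L:compact}. The quotient of this image by the image of $N$ is stably dominated and $\Gamma$-internal, hence finite. It therefore suffices to retract $X^N$ equivariantly under $\Lambda$.

\emph{A slice.} We construct a finite subgroup $F\leq\Lambda$ and a continuous $\Lambda$-equivariant map $\mu:X^N\to\Lambda/F$ such that
\[X_0=\{x\in X\mid\mu(p_N*x)\text{ is the base point}\}\]
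is tame.

In case (a), let $\TT_1$ be the identity component of the compact group $\tau\pi(H\cap G^0)$. The linear part of the action of $H$ on $\TT$ is a finite group preserving $\TT_1$. Choose a subtorus $\TT_2$ stable under this group such that $\TT_1\times\TT_2\to\TT$ is an isogeny. Then $\Lambda$ acts on $\TT/\TT_2$ transitively and with finite stabilizer $F$. Let $\mu$ be $\tau\psi$ modulo $\TT_2$.

In case (b), let $a$ be the dimension of the toric part of $G$, and choose a continuous surjective homomorphism $\chi:\Lambda\to\RR^a$ with compact kernel. Let $\epsilon_0:V^{\an}\to[0,\infty)$ be a continuous proper definable function, for instance $-\log\delta$. Consider the $\lambda$ such that $\epsilon_0(x)\leq C$ and $\epsilon_0(\lambda x)\leq C$ for some $x\in(V^{\an})^N$. The supremum of $|\chi(\lambda)|$ over these is finite, by properness of the action, and it is a semialgebraic function of $C$. So for a large power $\epsilon$ of $\epsilon_0+2$ we have
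\[2|\chi(\lambda)|\leq\epsilon(x)+\epsilon(\lambda x)\qquad(\lambda\in\Lambda,\ x\in X^N).\]
For $1\leq i\leq a$, put
\[c_i(x)=\max_{\lambda\in\Lambda}\bigl(\chi_i(\lambda)-\epsilon(\lambda x)\bigr).\]
The maximum is attained on the compact set $|\chi(\lambda)|\leq2\epsilon(x)$, so $c$ is continuous. We have $c(\lambda x)=c(x)-\chi(\lambda)$. By (QE), $c$ is a semialgebraic function of a definable function of $x$. Now $\Lambda$ acts on $\TT\times\RR^a$ by translations through $(n\tau\pi,-\chi)$, which is surjective with finite kernel $F$. Let $\mu=(\tau\psi,c)$.

\emph{Conclusion.} Since $\Lambda\to\Lambda/F$ is a covering, the natural map $\Lambda\times^FX_0^N\to X^N$ is a homeomorphism. The preimage of $F$ in $H$ is a stably dominated definable group which preserves the locally closed tame set $X_0$. By Theorem~\ref{T:stdom}, $X_0^N$ admits an $F$-equivariant strong deformation retraction onto a finite simplicial $F$-complex $\Sigma_0$. This induces a $\Lambda$-equivariant strong deformation retraction of $X^N$ onto $\Lambda\times^F\Sigma_0$.

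This set lies in the convolution of two $\Gamma$-parametrized sets. It is a bundle over the manifold $\Lambda/F$ with fibre $\Sigma_0$ and finite simplicial structure group, so it is triangulable. In case (a) it is compact.
\end{proof}

\section{An action of $\Gm$ without an equivariant retraction}\label{S:counter}

Assume that $k$ is non-trivially valued. The idea of the example is that orbits joining two fixed curves force an equivariant homotopy to respect a correspondence between these curves. We arrange for the correspondences to generate a group with an infinite limit set.

Let $\Gm$ act on $\PP^3=\PP(k^2\oplus k^2)$ by $t\cdot[u:u']=[u:tu']$. The fixed lines $\ell_0=\{u'=0\}$ and $\ell_\infty=\{u=0\}$ are both identified with $\PP^1$. For $\theta\in\PGL_2(k)$, the equation $u'\wedge\theta u=0$ defines a smooth invariant quadric $Q_\theta$ containing both lines. Let $\Gm$ act on $\PP^2$ with weights $0,2,5$, and let $a_1,a_2,a_3$ be the fixed points.

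Take $\theta_1=1$, and take hyperbolic elements $\theta_2,\theta_3\in\PGL_2(k)$ with four distinct $k$-rational fixed points. Let $V$ be the blow-up of $\PP^3\times\PP^2$ along the three disjoint surfaces $Q_{\theta_i}\times\{a_i\}$. It is a smooth projective rational fivefold with an action of $\Gm$.

\begin{theorem}\label{T:counter}
Let $t\in k$ with $0<|t|<1$. Every homotopy $h_s$ of $V^{\an}$ which starts at the identity and commutes with $t$ fixes infinitely many $k$-rational points. In particular, it is not a deformation retraction onto a skeleton.
\end{theorem}

\begin{proof}
Along each fixed curve of $\PP^3\times\PP^2$, the normal bundle of the centre has three distinct weights. One is $\pm1$, in the direction normal to $Q_{\theta_i}$ in $\PP^3$. The other two are the weights of $T_{a_i}\PP^2$. So the fixed locus of $V$ consists of $18$ disjoint curves, nine lying over $\ell_0$ and nine over $\ell_\infty$. Projection to $\PP^3$ identifies each of them with $\PP^1$.

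For $x\in V^{\an}$, the limits $x^\pm=\lim_{n\to\pm\infty}t^nx$ exist and lie on these curves. In particular, the curves are the components of the fixed set of $t$ in $V^{\an}$. So $h_s$ preserves each curve $C$ and induces a map $h_s^C$ of $(\PP^1)^{\an}$. By continuity, $h_s(x^\pm)=h_s(x)^\pm$.

If $x^+$ and $x^-$ both lie over $\ell_0$, then so does $x$, and the two limits have the same image in $\PP^1$. Hence $h_s^C=h_s^{C'}$ whenever $C$ and $C'$ lie over $\ell_0$ and are joined by an orbit above every point of $\ell_0$. The three curves over $\ell_0\times\{a_i\}$ are joined in this way by lines in the fibres of the exceptional divisor. Curves over different points $a_i$ are joined by strict transforms of the coordinate lines of $\PP^2$. So the nine curves over $\ell_0$ give the same map $h_s^0$. Likewise, the other nine give one map $h_s^\infty$.

Fix $i$ and a weight line of $T_{a_i}\PP^2$. It defines a section of the exceptional divisor over $Q_{\theta_i}$, which contains fixed curves $C$ over $\ell_0$ and $C'$ over $\ell_\infty$. Suppose $x^+\in C$ and $x^-\in C'$. Then $x$ lies over $a_i$. It does not lie in the strict transform of $\PP^3\times\{a_i\}$, which is closed, invariant and disjoint from $C$. So $x$ lies over $Q_{\theta_i}$, and $x^-=\theta_i(x^+)$ in $(\PP^1)^{\an}$. The section shows that every point of $C$ is $x^+$ for some such $x$. Applying this to $x$ and to $h_s(x)$, we obtain
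\[h_s^\infty\circ\theta_i=\theta_i\circ h_s^0\qquad(i=1,2,3).\]

Thus $h_s^0=h_s^\infty$ commutes with $\theta_2$ and $\theta_3$. It preserves the fixed set of $\theta_3$ in $(\PP^1)^{\an}$, which consists of two points. By continuity in $s$, it fixes both. If $y$ is one of them, $h_s^0$ fixes the infinitely many rational points $\theta_2^n(y)$.

Finally, a skeleton contains only finitely many rational points. Indeed, the simple points in a $\Gamma$-parametrized set are the image of a definable map from a subset of some $\Gamma_\infty^q$ to $V$, and such a map has finite image.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem{BL} S.~Bosch and W.~L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology \textbf{30} (1991), 653--698.

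\bibitem{Bri} M.~Brion, \emph{Some basic results on actions of nonaffine algebraic groups}, in: Symmetry and spaces, Progr. Math. 278, Birkh\"auser, 2010, 1--20.

\bibitem{Col} D.~Coles, \emph{Spherical tropicalization and Berkovich analytification}, arXiv:2205.09964.

\bibitem{tD} T.~tom Dieck, \emph{Transformation groups}, de Gruyter Stud. Math. 8, de Gruyter, 1987.

\bibitem{Duc} A.~Ducros, \emph{Espaces de Berkovich, polytopes, squelettes et th\'eorie des mod\`eles}, Confluentes Math. \textbf{4} (2012).

\bibitem{DHLY} A.~Ducros, E.~Hrushovski, F.~Loeser and J.~Ye, \emph{Tropical functions on a skeleton}, arXiv:2210.04003.

\bibitem{DT} A.~Ducros and A.~Thuillier, \emph{Les squelettes accessibles d'un espace de Berkovich}, arXiv:2409.08755.

\bibitem{HHM} D.~Haskell, E.~Hrushovski and D.~Macpherson, \emph{Definable sets in algebraically closed valued fields: elimination of imaginaries}, J. Reine Angew. Math. \textbf{597} (2006), 175--236.

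\bibitem{HHS} M.~Hils, E.~Hrushovski and P.~Simon, \emph{Definable equivariant retractions in non-Archimedean geometry}, arXiv:2101.02619.

\bibitem{HL} E.~Hrushovski and F.~Loeser, \emph{Non-archimedean tame topology and stably dominated types}, Ann. of Math. Stud. 192, Princeton Univ. Press, 2016.

\bibitem{HR} E.~Hrushovski and S.~Rideau-Kikuchi, \emph{Valued fields, metastable groups}, Selecta Math. (N.S.) \textbf{25} (2019).

\bibitem{Ill} S.~Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. \textbf{262} (1983), 487--501.

\bibitem{Sta} J.~R. Stallings, \emph{On torsion-free groups with infinitely many ends}, Ann. of Math. (2) \textbf{88} (1968), 312--334.

\bibitem{Wal} C.~T.~C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. (2) \textbf{81} (1965), 56--69.

\bibitem{Wel} J.~Welliaveetil, \emph{A study of compatible deformations in non-Archimedean geometry}, arXiv:2103.12391.

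\end{thebibliography}

\end{document}
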